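\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}

\title{Counting pairs of elliptic curves with many isogenous reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
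\subjclass[2020]{Primary: 11G05; Secondary: 11N36, 14G05}

\begin{document}

\begin{abstract}
Under the generalized Riemann hypothesis, two non-isogenous elliptic curves can be told apart at a prime that is polylogarithmic in their conductors. We show unconditionally that, over any number field, this fails for at most $O((\log X)^{46})$ pairs of non-isogenous $j$-invariants of height up to $X$. More generally, all but $O(Q^{7/2})$ such pairs have at most $Q^{11/12}\log X$ primes of isogenous reduction of norm up to $Q$. This last bound on the number of exceptions does not depend on $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic curve over a number field is determined up to isogeny by its reductions: by a theorem of Faltings \cite{faltings}, two curves $E$ and $E'$ with the same trace of Frobenius at every good prime are isogenous. To use this as a test for isogeny, one has to know how many primes to examine. Over $\bQ$, Serre \cite[Th.~21]{serre} showed that the generalized Riemann hypothesis (GRH) lets one stop at about $(\log N)^2$, where $N$ is the product of the conductors. The classical unconditional arguments only give a power of $N$.

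There is a similar gap when one counts the primes at which $E$ and $E'$ become isogenous. Charles \cite{charles} proved that there are infinitely many. For geometrically non-isogenous curves without complex multiplication, Cojocaru, Hinz, and Wang \cite{chw} showed that GRH bounds the number with norm up to $Q$ by $O(Q^{6/7})$. Their unconditional bound saves only a power of $\log Q$.

Duke and Kowalski \cite{dk} proposed a statistical form of Serre's problem: how many curves can fail to behave as GRH predicts? We show that, when curves are ordered by height, the number is at most a power of the logarithm of the height.

\subsection{The main result}

Fix a number field $K$. The \emph{height} of a pair $(j,j') \in K^2$ is the larger of the absolute multiplicative Weil heights of $j$ and $j'$. A pair of elements of a field is \emph{isogenous} if the elliptic curves with these $j$-invariants are isogenous over the algebraic closure. For $(j,j') \in K^2$, let $\pi_{j,j'}(Q)$ be the number of primes $\fq$ of $K$ of norm at most $Q$ such that $j$ and $j'$ are $\fq$-integral and their reductions modulo $\fq$ form an isogenous pair.

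\begin{theorem}
\label{thm:main}
Let $X \ge 3$ and $Q \ge 2$. All but $O(Q^{7/2})$ of the non-isogenous pairs $(j,j') \in K^2$ of height at most $X$ satisfy
\begin{displaymath}
\pi_{j,j'}(Q) \le Q^{11/12} \log X.
\end{displaymath}
The implied constant depends only on $K$.
\end{theorem}

There are on the order of $X^{4[K:\bQ]}$ pairs of height at most $X$, so the theorem is strongest when $Q$ is very small compared with $X$. Taking $Q$ to be a power of $\log X$ gives an effective isogeny criterion.

\begin{corollary}
\label{cor:serre}
For each $X \ge 3$ there is a set $Z(X) \subset K^2$ with $O((\log X)^{46})$ elements that has the following property. Let $E$ and $E'$ be elliptic curves over $K$, not isogenous over $\ol{K}$, whose conductors have norm at most $X$. Suppose that $(j(E),j(E'))$ has height at most $X$ and is not in $Z(X)$. Then there is a prime of norm at most $(\log X)^{13}$ at which $E$ and $E'$ have good reduction and different traces of Frobenius.
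\end{corollary}

\begin{proof}
For bounded $X$ we can put every pair of height at most $X$ in $Z(X)$, so assume that $X$ is large. Let $Q=(\log X)^{13}$, and let $Z(X)$ be the exceptional set of Theorem~\ref{thm:main}. There are $\gg Q/\log Q$ primes of norm at most $Q$. Of these, $O(\log X)$ are bad for $E$ or $E'$, and at most $Q^{155/156}$ give isogenous reductions. At any other prime the traces differ, by Tate's isogeny theorem over finite fields.
\end{proof}

\begin{remark}
This falls short of removing GRH from Serre's theorem: we do not prove that $Z(X)$ can be taken to be empty for large $X$. In Theorem~\ref{thm:main}, some exceptions are unavoidable. For instance, $(0,1728)$ has isogenous reduction at every rational prime congruent to $11$ modulo $12$.
\end{remark}

The closest earlier result is that of Duke and Kowalski \cite{dk}. For semistable curves over $\bQ$ of conductor at most $X$, they bound the number having prescribed traces at the primes up to $(\log X)^A$ by $X^{O(1/A)}$. Their ordering is by conductor, which our method does not treat. Zero density estimates have since given strong Chebotarev theorems for most number fields of a given degree (see \cite{los}), again with an exceptional set whose size is a small power of $X$. The zero-free half-plane announced in \cite{qrh} covers Dirichlet $L$-functions and finite order Hecke $L$-functions of $\bQ(\sqrt{-3})$. Serre's argument would need such a half-plane for the Dedekind zeta functions of division fields. Our proof uses no information about the zeros of these functions.

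\subsection{A refined result}

A smaller exponent holds away from a single plane curve.

\begin{theorem}
\label{thm:curve}
There is a constant $c>0$, depending only on $K$, with the following property. For $X \ge 3$ and $Q \ge 2$, the pairs $(j,j') \in K^2$ of height at most $X$ for which
\begin{displaymath}
\pi_{j,j'}(Q) > c\, Q^{5/6} (\log X)^{2/3} (\log Q)^{1/3}
\end{displaymath}
all lie on one plane curve over $K$, possibly reducible, of degree $O(Q^{5/6}(\log Q)^{1/3})$.
\end{theorem}

The exponent $5/6$ is smaller than the exponent $6/7$ that \cite{chw} obtains from GRH for an individual pair.

\subsection{Overview of the proof}

The argument has three steps, which we describe after a reduction.

\subsubsection{The range of $Q$}
\label{sss:range}

It is enough to prove Theorem~\ref{thm:main} for large $Q$. Indeed, if $Q$ is bounded then the inequality can fail only for bounded $X$, and hence only for boundedly many pairs. For large $Q$ there are fewer than $Q$ primes of norm at most $Q$, so we may also assume that $\log X \le Q^{1/12}$.

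\subsubsection{From the plane to a curve}

Only about $q^{3/2}$ of the $q^2$ pairs in $\bF_q^2$ are isogenous. The pairs we want to count are therefore crowded into few residue classes modulo many primes. Walsh \cite{walsh} showed that most of a badly distributed set of integer points lies on a hypersurface of polylogarithmic degree. We need a variant that captures every point and allows each point to be constrained at only a sparse set of primes. We obtain it in \S\ref{s:aux} from the estimate underlying Salberger's global determinant method \cite{salberger}. This proves Theorem~\ref{thm:curve}.

\subsubsection{Components of large degree}

A component of this curve of degree greater than $\log X$ has few points of height at most $X$, whatever their reductions. This follows from the results of Castryck, Cluckers, Dittmann, and Nguyen \cite{ccdn} and of Paredes and Sasyk \cite{ps}.

\subsubsection{Components of small degree}

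These are the main difficulty. Such a component can contain a power of $X$ rational points, and if it is a modular curve then all of them are isogenous. We show that a non-modular component stays non-modular modulo all but a few primes. At the remaining primes, Deligne's theorem shows that only about $q^{5/6}$ of its points are isogenous (\S\ref{s:finite}). We then apply a form of Gallagher's larger sieve \cite{gallagher} in \S\ref{s:count}. The exponent $11/12$ arises as the mean of $5/6$ and $1$. The larger sieve was used earlier by Ellenberg, Elsholtz, Hall, and Kowalski \cite{eehk} to get polylogarithmic bounds in a fixed one-parameter family of abelian varieties. Here the curve varies with $X$ and $Q$, so every estimate must be uniform in it.

\subsection{Future directions}

One expects a non-modular curve of bounded degree over $\bF_q$ to have only $q^{1/2+\epsilon}$ isogenous points. Any exponent below $2/3$ would let our argument reach the exponent of Theorem~\ref{thm:curve} in Theorem~\ref{thm:main}.

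It would also be interesting to treat abelian varieties of higher dimension. For this one needs to control the primes at which the monodromy of a subvariety of the moduli space shrinks. We do so here with modular polynomials.

\subsection{Notation}

Implied constants in $\ll$ and $O(\cdot)$ depend only on $K$, and in \S\ref{s:finite} they are absolute. We put $\lambda=\log X$, so that $\lambda \ge 1$. A prime of $K$ is \emph{admissible} if its residue field is $\bF_q$ for a prime number $q \ge 5$. There are $O(Q/\log Q)$ primes of norm at most $Q$, and all but $O(Q^{1/2})$ of them are admissible.

The \emph{size} of $a \in \cO_K$ is $\log \max(2,\max_\sigma |\sigma(a)|)$, where $\sigma$ runs over the complex embeddings. A non-zero element of size $h$ has $O(h)$ prime factors, counted with multiplicity. An element of $K$ of height at most $X$ can be written as $a/b$ with $a,b \in \cO_K$ of size $O(\lambda)$: take $b$ to be the leading coefficient of its minimal polynomial over $\bZ$.

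We write $\Phi_n \in \bZ[J,J']$ for the $n$th modular polynomial, with $\Phi_1=J'-J$. It is monic in $J'$ and has degree $\psi(n) \ge n$ in each variable. It is absolutely irreducible. Modulo a prime not dividing $n$, it remains absolutely irreducible and separable in $J'$ \cite{igusa}. Its coefficients have size $O(\psi(n)\log 2n)$ \cite{cohen}.

\section{Isogenous pairs over a finite field}
\label{s:finite}

In this section $q \ge 5$ is a prime, and $I_q \subset \bF_q^2$ is the set of isogenous pairs. We bound the number of points of $I_q$, first in the plane and then on a curve.

\subsection{Pairs in the plane}

\begin{lemma}
\label{lem:traces}
There is a set $A_q$ of at most ten integers with the following property. If two elliptic curves over $\bF_q$ with traces $a$ and $a'$ are isogenous over $\ol{\bF}_q$, then either $a'=\pm a$ or $a,a' \in A_q$.
\end{lemma}

\begin{proof}
If the curves are supersingular then $a=a'=0$, since $q \ge 5$. Otherwise their Frobenius endomorphisms $\alpha$ and $\alpha'$ generate the same imaginary quadratic field. Both have prime norm $q$, so $\alpha'$ is a unit times $\alpha$ or $\ol{\alpha}$. The unit is $\pm 1$ unless the field is $\bQ(i)$ or $\bQ(\sqrt{-3})$. Take $A_q$ to be the set of traces of the integers of norm $q$ in these two fields.
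\end{proof}

By Deuring's theorem and the standard upper bound for class numbers \cite[Prop.~1.9]{lenstra}, every integer $a$ satisfies
\begin{equation}
\label{eq:deuring}
\#\{ j(E) \mid \textrm{$E/\bF_q$ has trace $a$} \} \ll q^{1/2}(\log q)^2.
\end{equation}
Together with Lemma~\ref{lem:traces}, this gives the following.

\begin{lemma}
\label{lem:plane}
Each horizontal or vertical line contains $O(q^{1/2}(\log q)^2)$ points of $I_q$. In particular, $\# I_q \ll q^{3/2}(\log q)^2$.
\end{lemma}

\subsection{Pairs on a curve}

The rest of this section proves the next proposition.

\begin{proposition}
\label{prop:local}
Let $d \ge 1$ satisfy $d^4<q$. Let $f \in \bF_q[J,J']$ be a non-zero polynomial of degree at most $d$ that is not divisible by $\Phi_n$ for any $n \le d$. Then $f$ vanishes at $O(dq^{5/6})$ points of $I_q$.
\end{proposition}

Let $C$ be the curve defined by an irreducible factor of $f$, of degree $e$. It is enough to show that $C$ contains $O(eq^{5/6})$ points of $I_q$. If $C$ is not geometrically irreducible, it has at most $e^2 \le q^{1/2}$ rational points by B\'ezout's theorem. If it is a horizontal or vertical line, Lemma~\ref{lem:plane} applies. We therefore assume that $C$ is geometrically irreducible and that both coordinate functions $j$ and $j'$ are non-constant on it.

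Let $U \subset C$ be the open set of smooth points at which neither $j$ nor $j'$ is $0$ or $1728$. Its complement in $C$ has $O(e^2)$ points. The genus of $U$ and its number of punctures are both $O(e^2)$. Let $E$ be the elliptic curve
\begin{displaymath}
y^2=x^3+3j(1728-j)x+2j(1728-j)^2
\end{displaymath}
over $U$, which has invariant $j$. Define $E'$ in the same way from $j'$.

\begin{lemma}
\label{lem:generic}
The curves $E$ and $E'$ are not isogenous over the algebraic closure of $\bF_q(C)$.
\end{lemma}

\begin{proof}
Suppose that they are, and choose an isogeny whose kernel contains no $E[m]$ with $m>1$. The prime-to-$q$ part of the kernel is cyclic, say of order $n$. Both curves are ordinary, because their invariants are non-constant. The $q$-part of the kernel is therefore either connected or \'etale, and so corresponds to a power of Frobenius or of its dual. After possibly interchanging $j$ and $j'$, we obtain $\Phi_n(j^{q^a},j')=0$ for some $a \ge 0$.

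A separable irreducible polynomial stays irreducible over a purely inseparable extension. Hence $\Phi_n(J^{q^a},J')$ is irreducible, and so it is the equation of $C$. Its degree in $J$ is at least $q^an$, which gives $q^an \le d<q$. Thus $a=0$, $n \le d$, and $\Phi_n$ divides $f$. This contradicts the hypothesis.
\end{proof}

Let $V$ and $V'$ be the rank two lisse $\bQ_2$-sheaves on $U$ given by the first cohomology of $E$ and $E'$. They are pure of weight one. They are tame at the punctures, since in characteristic at least $5$ an elliptic curve acquires semistable reduction over a tame extension.

\begin{lemma}
\label{lem:mono}
The geometric monodromy of $V \oplus V'$ is Zariski dense in $\SL_2 \times \SL_2$.
\end{lemma}

\begin{proof}
Each projection is dense in $\SL_2$, as $j$ and $j'$ are non-constant \cite[Lemme~3.5.5]{deligne}. Suppose that the Zariski closure is a proper subgroup of the product. By Goursat's lemma, its Lie algebra is the graph of an automorphism of $\mathfrak{sl}_2$. Such an automorphism is conjugation by a matrix, so $V$ and $V'$ become geometrically isomorphic on a finite cover of $U$.

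On this cover, the geometric homomorphisms $V \to V'$ form a line, and the arithmetic fundamental group acts on the line by a character. Since $\det V \cong \det V'$, the square of this character is trivial. Thus $V \cong V'$ over a finite extension of $\bF_q(C)$. Over a finitely generated field of odd characteristic, abelian varieties with isomorphic rational Tate modules are isogenous \cite{zarhin}. This contradicts Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $x \in U(\bF_q)$, write the traces of $E_x$ and $E'_x$ as $2\sqrt{q}\cos\theta_x$ and $2\sqrt{q}\cos\theta'_x$, with angles in $[0,\pi]$. Put $\chi_m(\theta)=\sin((m+1)\theta)/\sin\theta$.

Let $m \ge 1$. By Lemma~\ref{lem:mono}, the sheaf $\Sym^m V \otimes \Sym^m V'$ is geometrically irreducible and non-trivial. Its compactly supported cohomology is therefore concentrated in degree one. As the sheaf is tame, this cohomology has dimension $O((m+1)^2e^2)$. The trace formula and Deligne's bound on weights \cite[Th.~3.3.1]{deligne} now give
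\begin{equation}
\label{eq:deligne}
\sum_{x \in U(\bF_q)} \chi_m(\theta_x)\chi_m(\theta'_x) \ll (m+1)^2e^2q^{1/2}.
\end{equation}
For $m=0$ the sum is $\#U(\bF_q)$, which is $O(q)$ by the Weil bound and the inequality $e^4<q$.

For real $r$ with $|r|<1$, we have the classical identity
\begin{displaymath}
P_r(\theta,\theta') := \sum_{m \ge 0} r^m\chi_m(\theta)\chi_m(\theta')
=\frac{1-r^2}{|1-r\exp(i(\theta+\theta'))|^2\,|1-r\exp(i(\theta-\theta'))|^2}.
\end{displaymath}
In particular, $P_r$ is positive. Put $M=q^{1/6}e^{-2/3} \ge 1$ and $r=1-1/(2M)$. If $\theta'=\theta$ then $P_r \ge M/2$, and if $\theta'=\pi-\theta$ then $P_{-r} \ge M/2$. By \eqref{eq:deligne}, the number of $x \in U(\bF_q)$ at which the two traces agree up to sign is therefore at most
\begin{displaymath}
\frac{2}{M}\sum_{x \in U(\bF_q)} (P_r+P_{-r})(\theta_x,\theta'_x)
\ll \frac{q}{M}+M^2e^2q^{1/2} \ll e^{2/3}q^{5/6}.
\end{displaymath}

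At any other point of $U(\bF_q) \cap I_q$, the trace of $E_x$ lies in $A_q$, by Lemma~\ref{lem:traces}. There are $O(eq^{1/2}(\log q)^2)$ such points, by \eqref{eq:deuring}. Adding the $O(e^2)$ points outside $U$ gives a total of $O(eq^{5/6})$.
\end{proof}

\section{The auxiliary curve}
\label{s:aux}

We now prove Theorem~\ref{thm:curve}. Let $D \ge 0$ be an integer and put $s=(D+1)^2$. Given a pair $(j,j')$ of height at most $X$, write $j=a/b$ and $j'=a'/b'$ with numerators and denominators of size $O(\lambda)$. Attach to the pair the row vector
\begin{equation}
\label{eq:row}
\big( (bb')^D j^k j'^{\,l} \big)_{0 \le k,l \le D} \in \cO_K^s.
\end{equation}
Its entries have size $O((D+1)\lambda)$. The next lemma is the usual local estimate of the determinant method.

\begin{lemma}
\label{lem:minor}
Suppose that $t$ pairs are $\fq$-integral and have the same reduction modulo $\fq$. Then every $t \times t$ minor formed from their rows has valuation at least $\tfrac{2}{3}t^{3/2}-t$ at $\fq$.
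\end{lemma}

\begin{proof}
Let $(j_0,j'_0)$ be one of the pairs. Each monomial $j^kj'^{\,l}$ is a linear combination of the products $(j-j_0)^u(j'-j'_0)^v$, with $\fq$-integral coefficients that do not depend on $(j,j')$. Such a product has valuation at least $u+v$ at each of our pairs. By the Cauchy--Binet formula, the valuation of a minor is at least the sum of $u+v$ over the $t$ indices $(u,v)$ for which it is smallest. At most $(w+1)^2$ indices have $u+v \le w$, so the $i$th smallest value is at least $\sqrt{i}-1$. Summing over $1 \le i \le t$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $S$ be the set of pairs in the theorem, which we may assume is non-empty. Put
\begin{displaymath}
T=\left\lceil \tfrac{c}{2}\, Q^{5/6}\lambda^{2/3}(\log Q)^{1/3} \right\rceil.
\end{displaymath}
If $c$ is large, each pair in $S$ has at least $T$ admissible primes of isogenous reduction of norm at most $Q$. Choose exactly $T$ of them for each pair. In particular, $T \ll Q$.

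By a \emph{class} we mean an admissible prime $\fq$ of norm $q \le Q$ together with an element of $I_q$. By Lemma~\ref{lem:plane}, there are at most $R=c_1Q^{5/2}\log Q$ classes, where $c_1$ depends only on $K$. Choose $D \ge 1$ minimal subject to $sT \ge 9R$. Since $R/T \gg 1$, we have
\begin{equation}
\label{eq:degree}
D \ll (R/T)^{1/2} \ll c^{-1/2}Q^{5/6}\lambda^{-1/3}(\log Q)^{1/3},
\end{equation}
with implied constants independent of $c$.

Take any $s$ pairs from $S$, and let $\Delta \in \cO_K$ be the determinant of their rows \eqref{eq:row}. We claim that $\Delta=0$. Suppose not. The size of $\Delta$ is $O(\log s!+sD\lambda)=O(sD\lambda)$, so
\begin{equation}
\label{eq:upper}
\sum_{\fq} \val_\fq(\Delta) \ll sD\lambda.
\end{equation}

For a class $\xi=(\fq,z)$, let $t_\xi$ be the number of our $s$ pairs that chose $\fq$ and reduce to $z$. Then $\sum_\xi t_\xi=sT$. For a fixed $\fq$, the different classes give disjoint sets of rows. Laplace expansion along these sets shows that their contributions from Lemma~\ref{lem:minor} add. Summing over $\fq$ and using H\"older's inequality, we find
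\begin{displaymath}
\sum_{\fq} \val_\fq(\Delta) \ge \sum_\xi \left( \tfrac{2}{3}t_\xi^{3/2}-t_\xi \right)
\ge \tfrac{2}{3}(sT)^{3/2}R^{-1/2}-sT \ge sT.
\end{displaymath}
Comparison with \eqref{eq:upper} gives $T \ll D\lambda$. By \eqref{eq:degree}, this says that $c \ll c^{-1/2}$, which is false for large $c$. The claim follows.

The rows attached to the elements of $S$ thus span a proper subspace of $K^s$. A non-zero linear form vanishing on this subspace gives a non-zero polynomial of degree at most $2D$ vanishing on $S$. The degree bound is \eqref{eq:degree}.
\end{proof}

\section{Counting on the auxiliary curve}
\label{s:count}

In this section we prove Theorem~\ref{thm:main}. As in \S\ref{sss:range}, we assume that $Q$ is large and $\lambda \le Q^{1/12}$. Let $S$ now be the set of non-isogenous pairs of height at most $X$ for which $\pi_{j,j'}(Q)>Q^{11/12}\lambda$.

\begin{proposition}
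\label{prop:component}
Let $C$ be an irreducible plane curve over $K$ of degree $d$. Then
\begin{displaymath}
\#(S \cap C) \ll d^4+dQ^{11/12}.
\end{displaymath}
\end{proposition}

The theorem follows at once. Since $Q$ is large, Theorem~\ref{thm:curve} places $S$ on a curve of degree $D \ll Q^{5/6}(\log Q)^{1/3} \ll Q^{7/8}$. Summing the proposition over the components of this curve gives
\begin{displaymath}
\#S \ll D^4+DQ^{11/12} \ll Q^{7/2}.
\end{displaymath}
It remains to prove the proposition, which we do according to the size of $d$.

\subsection{The case $d>\lambda$}

We use the following result. It is \cite[Thm.~2]{ccdn} for $K=\bQ$, and is due to Paredes and Sasyk \cite{ps} in general.

\begin{theorem}
\label{thm:ccdn}
An integral curve of degree $d$ in $\bP^2_K$ has $O(d^4B^{2[K:\bQ]/d})$ points over $K$ of absolute multiplicative height at most $B$, for every $B \ge 1$. The implied constant depends only on $K$.
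\end{theorem}

If $(j,j')$ has height at most $X$ then $(1:j:j')$ has height at most $X^2$. Since $d>\log X$, the factor $X^{4[K:\bQ]/d}$ is bounded. Hence $\#(S \cap C) \ll d^4$.

\subsection{The case $d \le \lambda$}

Put $N=\#(S \cap C)$. We may assume that $N>d^2$. In particular $C$ contains a non-isogenous pair, so it is not defined by any $\Phi_n$.

\begin{lemma}
\label{lem:height}
The curve $C$ has an equation $f \in \cO_K[J,J']$ whose coefficients have size $O(\lambda^4)$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem, a polynomial over $K$ of degree at most $d$ that vanishes on $S \cap C$ is a scalar multiple of the equation of $C$. The vanishing conditions form a linear system in at most $(d+1)^2$ unknowns. After clearing denominators, its coefficients have size $O(d\lambda)$. Cramer's rule gives a non-zero solution whose entries are minors of this system, up to sign, or zero. These have size $O(d^3\lambda)$.
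\end{proof}

Call a prime $\fq$ \emph{good} if it is admissible, its norm exceeds $d^4$, and the reduction of $f$ modulo $\fq$ is non-zero and not divisible by $\Phi_n$ for any $n \le d$.

\begin{lemma}
\label{lem:good}
All but $O(Q^{1/2})$ of the primes of norm at most $Q$ are good.
\end{lemma}

\begin{proof}
The first two conditions exclude $O(Q^{1/2})$ primes, since $d^4 \le Q^{1/3}$. For each $n$ with $\psi(n) \le d$, let
\begin{displaymath}
R_n=\Res_{J'}(\Phi_n,f) \in \cO_K[J].
\end{displaymath}
This is non-zero, because $\Phi_n$ is irreducible and does not divide $f$. It is a determinant of order at most $2d$ whose entries are polynomials of degree at most $d$ with coefficients of size $O(\lambda^4)$. The coefficients of $R_n$ therefore have size $O(\lambda^5)$, and so $R_n$ vanishes modulo only $O(\lambda^5)$ primes. There are at most $d$ values of $n$, so in all we discard $O(\lambda^6)=O(Q^{1/2})$ primes.

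Let $\fq$ be any other prime. Since $R_1$ is non-zero modulo $\fq$, so is $f$. If $\psi(n) \le d$, then $\Phi_n$ does not divide $f$ modulo $\fq$, as $\Phi_n$ is monic in $J'$ and $R_n$ is non-zero modulo $\fq$. If $\psi(n)>d$, the same holds for reasons of degree.
\end{proof}

We now sieve. Put $T=\lceil \tfrac{1}{2}Q^{11/12}\lambda \rceil$. By Lemma~\ref{lem:good}, each element of $S \cap C$ has at least $T$ good primes of isogenous reduction of norm at most $Q$. Choose exactly $T$ of them for each element.

A \emph{class} will now be a good prime $\fq$ of norm $q \le Q$ together with a point of $I_q$ at which $f$ vanishes. By Proposition~\ref{prop:local}, the number $R$ of classes satisfies
\begin{displaymath}
R \ll \frac{Q}{\log Q} \cdot dQ^{5/6}=\frac{dQ^{11/6}}{\log Q}.
\end{displaymath}
For a class $\xi=(\fq,z)$, let $t_\xi$ be the number of elements of $S \cap C$ that chose $\fq$ and reduce to $z$. Then $\sum_\xi t_\xi=NT$.

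The sum $\sum_\xi t_\xi^2$ counts triples consisting of two elements of $S \cap C$ and a prime, chosen by both, modulo which they are congruent. The triples in which the two elements are equal contribute $NT$. Two distinct elements differ in some coordinate, say $a_1/b_1 \ne a_2/b_2$. They can then be congruent only modulo primes dividing $a_1b_2-a_2b_1$, and there are $O(\lambda)$ of these. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\label{eq:sieve}
\frac{N^2T^2}{R} \le \sum_\xi t_\xi^2 \le NT+O(\lambda N^2).
\end{equation}
Since $d \le \lambda$, we have
\begin{displaymath}
\frac{T^2}{R} \gg \frac{\lambda^2\log Q}{d} \ge \lambda\log Q.
\end{displaymath}
As $Q$ is large, the last term of \eqref{eq:sieve} is at most half of the left side. It follows that $N \le 2R/T \ll dQ^{11/12}$. This proves Proposition~\ref{prop:component}, and with it Theorem~\ref{thm:main}.

\end{document}
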